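\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Optimal Error Bounds without local Parametrices]{Optimal Error Bounds without local Parametrices: Orthogonal Polynomials on an Interval}
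\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal error in the large degree asymptotics of polynomials orthogonal on $[-1,1]$ when no local parametrix is available at the endpoints. If the weight is analytic in a lens, and it and its reciprocal have power growth of any order at $\pm1$, the error is $O(n^{-1}\log^2 n)$, and this cannot be improved. The previous bound was $O(n^{-\lambda})$ with $\lambda<1/2$, for small exponents only. More generally, we find the optimal rate for every regular majorant of the logarithm of the weight, up to the border of the Szeg\H{o} class. The upper bounds do not need analyticity. They follow from an inequality, valid for all Szeg\H{o} measures, which bounds the error linearly by an $L^1$-type approximation number of the weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
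\subsection{Background}
In the nonlinear steepest descent method for Riemann--Hilbert (R-H) problems \cite{DZ}, the size of the final error is usually read off from explicit local parametrices. For polynomials orthogonal on $[-1,1]$, whose R-H problem is due to Fokas, Its and Kitaev \cite{FIK}, these sit at the two endpoints. Kuijlaars, McLaughlin, Van Assche and Vanlessen \cite{KMVV} constructed them for Jacobi weights multiplied by a factor analytic on the closed interval. They obtained Szeg\H{o}'s asymptotics \cite[Ch.~12]{GS} with error $O(n^{-1})$, and a full expansion in powers of $1/n$. For general endpoint behaviour no parametrix is known, and one may ask how large the error then is.

Piorkowski \cite{MP} showed that an a priori $L^p$-estimate can stand in for the parametrix. His main result on orthogonal polynomials \cite[Thm.~4.4]{MP} concerns weights $\rho$ which continue analytically to a lens $\cL$ with corners at $\pm1$ and satisfy there
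\begin{equation}\label{power}
|\rho(x)|=O(|1-x^2|^{-A_+}),\qquad |\rho(x)|^{-1}=O(|1-x^2|^{-A_-}),
\end{equation}
with $A_\pm<1/\nu_\pm<1$. It gives the error
\[
O(n^{-\lambda}),\qquad \lambda=\frac12-\frac{2}{\nu_-}-\frac{2}{\min\{\nu_+,\nu_-\}},
\]
provided that $\lambda>0$. This is never better than $n^{-1/2}$, and for $\nu_+=\nu_-$ it requires $\nu_\pm>8$. In \cite[Sect.~5]{MP} it is asked what the optimal bound is, and whether the expansion of \cite{KMVV} survives.

Better rates have been obtained for more special weights. Conway and Deift \cite{CD} and Deift and Piorkowski \cite{DP} analysed the weights $\log(c/(1-x))$, $c\geq2$. Jacobi weights with a smooth factor were treated by Baratchart and Yattselev \cite{BY} and recently by Trogdon \cite{Tro}, who allows several intervals and reaches $O(n^{-1+\epsilon})$ if the factor is sufficiently smooth on the closed intervals. Regularly decaying exponential weights are the subject of \cite{LL}. Remainder estimates for general weights go back to Bernstein, Szeg\H{o} and Geronimus \cite{Ger}, \cite{GS}. The usual argument passes through an $L^2$-norm on the unit circle (see \cite[Sect.~2]{DY} for a recent version), and this norm has order $n^{-1/2}$ already for the Legendre weight.

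We answer both questions of \cite{MP}. \emph{For every integrable weight satisfying \eqref{power}, with arbitrary exponents, the error is}
\begin{equation}\label{mainrate}
O\Big(\frac{\log^2n}{n}\Big),
\end{equation}
\emph{and for all $A_\pm>0$ there is such a weight for which this order is attained.} So the natural guess $O(n^{-1})$ is false, and the expansion fails already at its first term. The bound $O(n^{-1})$ does hold if $|\rho|$ is comparable in $\cL$ to a Jacobi weight. These are two cases of a scale of optimal rates, which also covers weights with essential zeros (Theorems \ref{main} and \ref{sharp}).

Behind the upper bounds is an inequality with no regularity assumption. For a measure $d\mu=\rho\,dx+d\mu_s$ put $\Psi(t):=\max\{t-1,-\log t\}$ and
\begin{equation}\label{etamu}
\eta_n:=\inf_Q\ \frac1\pi\bigg(\int_{-1}^1\Psi\big(Q\rho\sqrt{1-x^2}\big)\frac{dx}{\sqrt{1-x^2}}+\int Q\,d\mu_s\bigg),
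\end{equation}
where $Q$ runs over the polynomials of degree at most $n$ that are nonnegative on $[-1,1]$. We show that the error off the interval is $O(\eta_n)$, up to an exponentially small term, and that it is $O(\eta_n+n^{-1})$ on subintervals where the measure has a positive $C^{1+\gamma}$ density (Theorem \ref{general}). Comparison with reciprocal polynomial weights is Bernstein's idea. What appears to be new is that the bound is linear in an $L^1$-quantity. For a Jacobi weight on one interval, for example, it gives $O(n^{-1})$ off the interval when the factor is merely of bounded variation.

\subsection{Outline of this paper}
Section 2 rewrites the R-H problem on the unit circle as a scalar relation between bounded functions. In Section 3 we derive error bounds from this relation, first in the disc and then up to the circle. Section 4 transfers them to $[-1,1]$, computes the rates and proves their optimality. In the discussion we point out what the method does not give. The appendix contains the construction of the polynomials $Q$.

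The letters $C,c$ denote positive constants which never depend on the degree, and $F\asymp G$ means $cG\leq F\leq CG$. For Hardy spaces, outer functions and the Smirnov class we refer to \cite{Duren}.

\section{The residual problem on the unit circle}
\subsection{Orthogonal polynomials and their Cauchy transforms}
Let $m$ be normalized arc length on the unit circle $\T=\partial\D$, and write $\Vert\cdot\Vert_p$ for the norm of $L^p(m)$. Let $d\sigma=w\,dm+d\sigma_s$ be a finite positive measure on $\T$ with singular part $\sigma_s$ and $\log w\in L^1(m)$. Its Szeg\H{o} function is the outer function
\[
D(z):=\exp\bigg(\frac12\int\frac{\zeta+z}{\zeta-z}\log w(\zeta)\,dm(\zeta)\bigg),\qquad z\in\D .
\]
Let $\phi_N$ be the orthonormal polynomials with positive leading coefficients, and put
\[
\phi_N^*(z):=z^N\overline{\phi_N(1/\bar z)},\qquad \beta_N:=\phi_N/\phi_N^*,\qquad E_N:=-2\log\big(\phi_N^*(0)D(0)\big).
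\]
We use the following standard facts \cite[Ch.~1, 2]{Simon}. The polynomial $\phi_N^*$ has no zeros in $\overline\D$, so $\beta_N$ is a Blaschke product, and
\begin{equation}\label{repro}
\int P\,\overline{\phi_N^*}\,d\sigma=\frac{P(0)}{\phi_N^*(0)},\qquad \deg P\leq N .
\end{equation}
Szeg\H{o}'s theorem states that $E_N\to0$. With the Verblunsky coefficients $\alpha_N\in\D$, the Szeg\H{o} recursion gives
\begin{equation}\label{rec}
\beta_{N+1}=\frac{z\beta_N-\overline{\alpha_N}}{1-\alpha_Nz\beta_N},\qquad E_N=-\sum_{j\geq N}\log(1-|\alpha_j|^2)\geq\sum_{j\geq N}|\alpha_j|^2 .
\end{equation}

We now fix $N$ and drop it from the notation. Define on $\D$
\[
A(z):=\int\frac{\zeta\,\overline{\phi^*(\zeta)}}{\zeta-z}\,d\sigma(\zeta),\qquad B(z):=\int\frac{\overline{\phi(\zeta)}}{\zeta-z}\,d\sigma(\zeta),
\]
and normalize by the Szeg\H{o} function:
\[
X:=\phi^*D,\qquad Y:=\phi D,\qquad a:=A/D,\qquad b:=B/D,\qquad f:=b/a .
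\]
On $\T$ we put $s:=D/\overline D$ and $u:=\zeta^Ns$. The four functions $X,Y,a,b$ play the role of the residual R-H solution: we want to show that $X$ and $a$ are close to $1$ and that $Y$ and $b$ are small.

\begin{lemma}\label{structure}
Almost everywhere on $\T$,
\begin{gather}
X=\bar a+\zeta ub,\qquad Y=ua+\bar\zeta\bar b,\qquad |a|^2-|b|^2=1,\label{jump}\\
\beta-\bar\zeta\bar f=u\,\frac{a}{\bar a}\,(1-\zeta\beta f).\label{scalar}
\end{gather}
The function $h:=\log|a|\geq0$ has integral $E/2$. In $\D$ we have $|f|\leq1$ and
\begin{equation}\label{factor}
a=\E^{H},\qquad X=\frac{\E^{-H}}{1-z\beta f},\qquad\text{where}\quad H(z):=\int\frac{\zeta+z}{\zeta-z}\,h\,dm .
\end{equation}
Moreover, $\Vert X-1\Vert_2^2\leq E$, and
\begin{equation}\label{crude}
|H(z)|\leq\frac{E}{1-|z|},\qquad |X(z)-1|\leq\sqrt{\frac{E}{1-|z|}} .
\end{equation}
\end{lemma}
\begin{proof}
The Fourier coefficients $c_j:=\int\bar\zeta^j\phi^*d\sigma$ vanish for $1\leq j\leq N$ by \eqref{repro}. Expanding the Cauchy kernel gives
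\begin{equation}\label{taylor}
A(z)=\sum_{j\geq0}\overline{c_{-j}}\,z^j,\qquad B(z)=\sum_{j\geq0}c_{N+1+j}\,z^j .
\end{equation}
Hence the Poisson integral of $\phi^*d\sigma$ is $\overline{A(z)}+z^{N+1}B(z)$, and Fatou's theorem gives $\phi^*w=\bar A+\zeta^{N+1}B$ a.e. Dividing by $\overline D$ proves the first identity in \eqref{jump}. The second follows from $Y=u\overline X$.

Orthogonality, applied to the polynomials $\zeta(\phi^*(\zeta)-\phi^*(z))/(\zeta-z)$ and $(\phi(\zeta)-\phi(z))/(\zeta-z)$ in $\zeta$, shows that
\[
A(z)\phi^*(z)=\int\frac{\zeta\,|\phi|^2}{\zeta-z}\,d\sigma,\qquad B(z)\phi(z)=\int\frac{|\phi|^2}{\zeta-z}\,d\sigma .
\]
Therefore $aX-zbY=1$. Inserting the first two identities of \eqref{jump} gives the third. Also $\re(A\phi^*)\geq1/2$, so $A$ and $a$ are outer. As $a(0)=1/X(0)=\E^{E/2}$, we get $a=\E^H$ and $\int h\,dm=E/2$. Being a Cauchy transform, $B$ lies in $H^{1/2}$. Thus $f=B/A$ is in the Smirnov class, and $|f|\leq1$ extends from $\T$ to $\D$. The relation $aX-zbY=1$ now becomes the formula for $X$ in \eqref{factor}. By \eqref{jump},
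\[
\beta-\bar\zeta\bar f=\frac{Y\bar a-\bar\zeta\bar bX}{X\bar a}=\frac{u}{X\bar a},
\]
which is \eqref{scalar}. Finally $\Vert X\Vert_2\leq1$, so $\Vert X-1\Vert_2^2\leq2-2X(0)\leq E$. The bounds \eqref{crude} follow from \eqref{factor} and from the Cauchy formula in $H^2$.
\end{proof}

\begin{remark}
This structure is known in other language. The function $f$ is the $N$-th Schur iterate of $\sigma$, and \eqref{factor} is a form of Khrushchev's formula \cite{Khr}. Up to conventions, $(a,b)$ is the nonlinear Fourier transform of the tail of the sequence $(\alpha_j)$, see \cite{TT}. The quantity $E_N$ measures the excess error of finite linear prediction \cite{BG}. For the use of such entropies in pointwise estimates see Bessonov and Denisov \cite{BD}.
\end{remark}

\subsection{The a priori quantity}
For a nonnegative trigonometric polynomial $Q\not\equiv0$ put
\begin{equation}\label{eta}
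\eta(Q):=\int\Psi(Qw)\,dm+\int Q\,d\sigma_s,\qquad \eta_M:=\inf_{\deg Q\leq M}\eta(Q).
\end{equation}
Note that $\Psi$ is convex and that $\Psi(\E^t)$ dominates both $|t|$ and $\E^t-1-t$. If $\deg Q\leq M$, the Fej\'er--Riesz theorem gives $Q=|P|^2$, where $P$ has degree at most $M$, no zeros in $\D$, and $P(0)>0$. Then $PD$ is outer, so that
\begin{equation}\label{PD}
PD=\exp\big(\tfrac12(\psi_0+\I\widetilde{\psi_0})\big)\quad\text{on }\T,\qquad \psi_0:=\log(Qw).
\end{equation}
Here and below the tilde over a real function denotes its conjugate function.

\begin{lemma}\label{entropy}
We have $E_N\leq\eta_M$ for $N\geq M$, and $\eta_M\to0$ as $M\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{repro}, $P(0)^2\leq\phi_N^*(0)^2\int Q\,d\sigma$. Hence
\[
E_N\leq\log\int Q\,d\sigma-2\log\big(P(0)D(0)\big)\leq\int(\E^{\psi_0}-1-\psi_0)\,dm+\int Q\,d\sigma_s\leq\eta(Q).
\]
For the second claim take $Q=|\phi_N|^2$, so that $Qw=|X|^2$. Since $\Psi(t)\leq2|t-1|-\log t$, Lemma \ref{structure} gives $\int\Psi(|X|^2)\,dm\leq4\sqrt{E_N}+E_N$. Moreover $\int Q\,d\sigma_s=1-\Vert X\Vert_2^2\leq1-X(0)^2\leq E_N$.
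\end{proof}

\section{Error bounds from an a priori \texorpdfstring{$L^1$}{L1}-estimate}
\subsection{Estimates in the disc}
The left-hand side of \eqref{scalar} is already split into its analytic and antianalytic parts. To estimate $f$, it is thus enough to approximate the right-hand side in $L^1$ by an analytic function. Conjugation is unbounded on $L^1$, but the next lemma shows that this costs nothing here. The truncation in its proof is familiar from complex-variable proofs of Kolmogorov's weak type inequality.

\begin{lemma}\label{conj}
For every real $\psi\in L^1(m)$ there is $g\in H^\infty$ with $\Vert g\Vert_\infty\leq2$ and
\[
\big\Vert\E^{\I\widetilde\psi}-g\big\Vert_1\leq12\Vert\psi\Vert_1 .
\]
\end{lemma}
\begin{proof}
Let $K\in\C$ with $\re K\geq0$, and let $G:=K/(1+K)$. Then $|G|\leq1$, $|1-G|\leq1$, and $\re G=(\re K+|K|^2)/|1+K|^2$. We claim that
\begin{equation}\label{pointwise}
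\big|\E^{\pm\I\im K}-(1\pm G)\big|\leq12\re G .
\end{equation}
If $|K|\geq1$, the left-hand side is at most $3$ and $\re G\geq1/4$. If $|K|\leq1$, it is at most
\[
\tfrac12|K|^2+|\I\im K-K|+|K-G|\leq\tfrac32|K|^2+\re K\leq6\re G .
\]
Now write $\psi=\psi_+-\psi_-$ with $\psi_\pm=\max\{\pm\psi,0\}$, and put
\[
K_\pm(z):=\int\frac{\zeta+z}{\zeta-z}\,\psi_\pm\,dm,\qquad G_\pm:=\frac{K_\pm}{1+K_\pm},\qquad g:=(1+G_+)(1-G_-).
\]
By \eqref{pointwise}, $|\E^{\I\widetilde\psi}-g|\leq12(\re G_++\re G_-)$ a.e. It remains to note that $\int\re G_\pm\,dm=G_\pm(0)\leq K_\pm(0)=\Vert\psi_\pm\Vert_1$.
\end{proof}

\begin{theorem}\label{disc}
Let $N>M$ and $z\in\D$, and put $\delta:=\eta_M/(1-|z|)$. Then
\begin{gather}
|f(z)|\leq48\delta,\qquad |\beta(z)|\leq48\delta+4|z|^{N-M},\label{fbeta}\\
|X(z)-1|\leq C\delta,\qquad |Y(z)|\leq C\delta+4|z|^{N-M}.\label{XY}
\end{gather}
If $\delta\leq1$, then also $|a(z)-1|+|b(z)|\leq C\delta$. The constant $C$ is absolute.
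\end{theorem}
\begin{proof}
Let $\deg Q\leq M$, and let $P,\psi_0$ be as in \eqref{PD}. The function $\Theta:=\zeta^M\overline P/P$ is a finite Blaschke product, because zeros of $P$ on $\T$ cancel. By \eqref{PD} and \eqref{factor},
\[
u\,\frac a{\bar a}=\zeta^{N-M}\Theta\,\E^{\I\widetilde\psi},\qquad \psi:=\psi_0+2h .
\]
Lemma \ref{entropy} gives $\Vert\psi\Vert_1\leq\Vert\psi_0\Vert_1+E\leq2\eta(Q)$. With $g$ from Lemma \ref{conj}, equation \eqref{scalar} becomes
\[
\beta-\bar\zeta\bar f=\zeta^{N-M}F+R,\qquad F:=\Theta g(1-\zeta\beta f),
\]
where $F\in H^\infty$, $\Vert F\Vert_\infty\leq4$ and $\Vert R\Vert_1\leq48\eta(Q)$. Taking Cauchy integrals,
\[
\beta(z)=z^{N-M}F(z)+\int\frac{R\,dm}{1-z\bar\zeta},\qquad f(z)=-\int\frac{\bar\zeta\,\overline R\,dm}{1-z\bar\zeta}.
\]
We obtain \eqref{fbeta} by taking the infimum over $Q$.

By \eqref{crude} and Lemma \ref{entropy}, $|H(z)|\leq\delta$. If $\delta\leq1/100$, the bound for $X$ follows from \eqref{factor} and \eqref{fbeta}. Otherwise \eqref{crude} gives $|X-1|\leq\sqrt\delta\leq10\delta$. The remaining bounds follow from $|Y|\leq|\beta|+|X-1|$, $a=\E^H$ and $b=af$.
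\end{proof}

\subsection{Estimates up to the circle}
Where the weight is smooth, the factor $(1-|z|)^{-1}$ can be removed. We open a lens by means of a pseudoanalytic extension \cite{Dyn}, as McLaughlin and Miller did in \cite{MM}. The lens is only opened locally, and Theorem \ref{disc} controls the terms created by the cutoff.

\begin{theorem}\label{boundary}
Let $\Gamma\subset\T$ be an open arc with $\sigma_s(\Gamma)=0$ on which $w$ is positive and of class $C^{1+\gamma}$, $0<\gamma<1$. Let $\Gamma_0\subset\Gamma$ be a compact subarc. Put $N=2M$ and $\eps:=\eta_M+1/M$. Then for large $M$,
\[
|X(z)-1|+|Y(z)-z^Ns(\zeta)|+|a(z)-1|+|b(z)|\leq C\eps
\]
for all $z=r\zeta$ with $\zeta\in\Gamma_0$ and $0\leq r\leq1$.
\end{theorem}
\begin{proof}
By Privalov's theorem on Cauchy integrals of H\"older functions, $D^{\pm1}$, $A$ and $B$ extend continuously to $\Gamma$, and $s$ is locally $C^{1+\gamma}$ there. So \eqref{jump} holds everywhere on $\Gamma$. We use the coordinate $\xi=\theta+\I y$, $z=\E^{\I\xi}$, in which the disc is $y>0$, and write $s(\theta)$ for $s(\E^{\I\theta})$. Let $\Gamma_0$ correspond to the interval $I_0$. Choose an open interval $I\supset I_0$ and $0<y_0\leq1$ so that the closed $y_0$-neighbourhood of $I$ is mapped into $\Gamma$. Put $\Pi:=I\times(-y_0,y_0)$. For $y\geq y_0/2$ the assertion follows from Theorem \ref{disc}.

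We first show that
\begin{equation}\label{blowup}
|X-1|+|Y|+|a-1|+|b|\leq C\eps/y\qquad\text{in }\Pi\cap\{y>0\}.
\end{equation}
Since $|z|^M\leq1/(My)$, this is contained in Theorem \ref{disc}, except for the bounds on $a$ and $b$ when $\eta_M>1-|z|$. In that case we use
\[
A(z)=D(z)+\int\frac{(\overline X-1)D}{1-z\bar\zeta}\,dm+\int\frac{\overline{\phi^*}\,d\sigma_s}{1-z\bar\zeta}.
\]
We apply the Cauchy--Schwarz inequality to both integrals. The weight is bounded on compact subsets of $\Gamma$, and $z$ stays away from the support of $\sigma_s$. Hence $|b|\leq|a|\leq C+C\sqrt{E/y}\leq C\eps/y$, and \eqref{blowup} follows.

For $y\geq0$ define
\[
s^\sharp(\xi):=s(\theta)+\I\big(s(\theta+y)-s(\theta)\big),\qquad u^\sharp:=z^Ns^\sharp .
\]
With $\db=\frac12(\partial_\theta+\I\partial_y)$ we have $\db s^\sharp=\frac{\I-1}2(s'(\theta+y)-s'(\theta))=O(y^\gamma)$. Put
\[
\cA:=\begin{cases}X-1-zu^\sharp b,&y\geq0,\\ \overline{a(1/\bar z)}-1,&y\leq0,\end{cases}\qquad
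\cB:=\begin{cases}Y-u^\sharp a,&y\geq0,\\ z^{-1}\,\overline{b(1/\bar z)},&y\leq0.\end{cases}
\]
By \eqref{jump} both functions are continuous on $\Pi$. From \eqref{blowup} and $\E^{-Ny}\leq\eps/y$ for $y>0$ we get
\[
|\cA|+|\cB|\leq C\eps|y|^{-1},\qquad |\db\cA|+|\db\cB|\leq C\eps|y|^{\gamma-1}\qquad(y\neq0).
\]
Take $\chi_0\in C_c^\infty(I)$ equal to $1$ near $I_0$, and $\chi_1\in C_c^\infty(-y_0,y_0)$ equal to $1$ on $[-y_0/2,y_0/2]$. The cutoff $\chi:=(\chi_0(\theta)+\I y\chi_0'(\theta))\chi_1(y)$ satisfies $|\db\chi|\leq C|y|$. Therefore $|\db(\chi\cA)|\leq C\eps|y|^{\gamma-1}$. Apply the Cauchy--Pompeiu formula to the two halves of $\Pi$. The integrals over the real axis cancel, and
\[
|\chi\cA(\xi)|\leq C\eps\iint_\Pi\frac{|y'|^{\gamma-1}}{|\xi-\xi'|}\,d\theta'\,dy'\leq C\eps .
\]
The same holds for $\cB$. Thus $\cA,\cB=O(\eps)$ on $I_0\times[-y_0/2,y_0/2]$. The lower half of this rectangle gives the bounds for $a$ and $b$. The upper half then gives $X=1+O(\eps)$ and $Y=u^\sharp+O(\eps)$. Finally, $|u^\sharp-z^Ns(\theta)|\leq Cy\E^{-Ny}\leq C\eps$.
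\end{proof}

\section{Application to Orthogonal Polynomials on \texorpdfstring{$[-1,1]$}{[-1,1]}}
\subsection{Measures of the Szeg\H{o} class}
Let $d\mu=\rho\,dx+d\mu_s$ be a finite positive measure on $[-1,1]$ which satisfies the Szeg\H{o} condition
\[
\int_{-1}^1\frac{\log\rho(x)}{\sqrt{1-x^2}}\,dx>-\infty .
\]
Let $\sigma$ be the conjugation invariant measure on $\T$ with $\int F(\cos\theta)\,d\sigma=\frac1\pi\int F\,d\mu$ for continuous $F$. Its density is
\[
w(\E^{\I\theta})=\rho(\cos\theta)|\sin\theta| .
\]
By convexity of $\Psi$, even polynomials $Q$ suffice in \eqref{eta}, so the definitions \eqref{etamu} and \eqref{eta} agree. From now on
\[
x=\tfrac12(z+z^{-1}),\qquad |z|\leq1 .
\]
As in \cite{MP}, let $p_n$ be the orthogonal polynomial for $\mu$ with leading coefficient $2^n$. We define the relative error $e_n$ and the function of the second kind $q_n$ by
\[
p_n(x)=z^{-n}\frac{D(0)}{D(z)}\big(1+e_n(z)\big),\qquad q_n(x):=\int\frac{p_n(t)}{x-t}\,d\mu(t).
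\]

Take $N=2n\geq2$ in Section 2. All Taylor coefficients there are now real. Szeg\H{o}'s formula \cite[Thm.~11.5]{GS} reads
\[
p_n(x)=z^{-n}\frac{\phi(z)+\phi^*(z)}{\phi(0)+\phi^*(0)} .
\]
Indeed, the right-hand side is invariant under $z\mapsto1/z$, has the right leading term, and is orthogonal to $\zeta^j$ for $|j|<n$. Next, insert $(x-\cos\theta)^{-1}=\frac{2z}{1-z^2}\sum_{j\in\Z}z^{|j|}\zeta^j$ into the definition of $q_n$ and use \eqref{taylor}. This gives
\[
q_n(x)=\frac{4\pi z}{1-z^2}\sum_{j\geq n}z^j\int\bar\zeta^jp_n\,d\sigma=\frac{4\pi z^{n+1}}{1-z^2}\cdot\frac{A(z)+zB(z)}{\phi(0)+\phi^*(0)} .
\]
With $\Delta:=X(0)+Y(0)$ we arrive at
\begin{equation}\label{exact}
1+e_n=\frac{X+Y}{\Delta},\qquad q_n=\frac{4\pi D(0)D(z)z^{n+1}}{1-z^2}\cdot\frac{a+zb}{\Delta}.
\end{equation}
Since $q_n\sim2z^{n+1}\Vert p_n\Vert_{L^2(\mu)}^2$ as $z\to0$, also $\Vert p_n\Vert^2_{L^2(\mu)}=2\pi D(0)^2a(0)/\Delta$.

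\begin{theorem}\label{general}
Let $\mu$ satisfy the Szeg\H{o} condition.
\begin{enumerate}[\rm(a)]
\item If $n\geq1$, $z\in\D$ and $\eta_n\leq(1-|z|)/100$, then, with absolute constants,
\begin{align*}
|e_n(z)|&\leq C\Big(\frac{\eta_n}{1-|z|}+|z|^n\Big),\\
q_n(x)&=\frac{4\pi D(0)D(z)z^{n+1}}{1-z^2}\Big(1+O\Big(\frac{\eta_n}{1-|z|}\Big)\Big),\\
\Vert p_n\Vert_{L^2(\mu)}^2&=2\pi D(0)^2\big(1+O(\eta_n)\big).
\end{align*}
\item Let $J\subset(-1,1)$ be an open interval with $\mu_s(J)=0$ on which $\rho$ is positive and of class $C^{1+\gamma}$, $0<\gamma<1$. Then, as $n\to\infty$,
\[
e_n(r\E^{\I\theta})=(r\E^{\I\theta})^{2n}s(\E^{\I\theta})+O(\eta_n+n^{-1})
\]
uniformly for $0\leq r\leq1$ and $\cos\theta$ in compact subsets of $J$. In particular,
\begin{equation}\label{cosine}
p_n(\cos\theta)=\frac{2D(0)}{\sqrt{w(\E^{\I\theta})}}\cos\big(n\theta+\arg D(\E^{\I\theta})\big)+O(\eta_n+n^{-1}).
\end{equation}
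\end{enumerate}
\end{theorem}
\begin{proof}
Take $M=n$. If $\eta_n\leq1/100$, then $\Delta=\E^{-E/2}(1+\beta(0))$ satisfies $\Delta\geq1/2$ and $\Delta=1+O(\eta_n)$, by Lemma \ref{entropy} and \eqref{fbeta}. Now insert Theorems \ref{disc} and \ref{boundary} into \eqref{exact}.
\end{proof}

\subsection{Large \texorpdfstring{$n$}{n} limit for general endpoint behaviour}
We measure the singularity of the weight by an integrable function $\omega\colon(0,1]\to[1,\infty)$, which we extend by the constant $\omega(1)$ to $t>1$. Put
\[
\Omega(t):=\int_0^t\omega(v)\,dv,\qquad W(t):=1+\int_t^1\omega(v)\,\frac{dv}v,\qquad 0<t\leq1 .
\]
We call $\omega$ \emph{admissible} if it has the following two regularity properties:
\begin{enumerate}[(i)]
\item $\omega(t)$ is nonincreasing and $t^{3/2}\omega(t)$ is nondecreasing,
\item $\omega(t')\leq C\omega(t)$ whenever $W(t')\leq2W(t)$.
\end{enumerate}
Condition (ii) holds if $\omega$ is bounded, or if $W$ is comparable to a positive power of $\omega$. For real $n\geq\Omega(1)$ define $\tau_n$ and the \emph{rate} $\eps_n$ by
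\begin{equation}\label{rate}
\eps_n=\Omega(\tau_n)=n\tau_n^2 .
\end{equation}
The function $\Omega(t)/t\geq\omega(t)$ is nonincreasing. So $\tau_n$ is well defined, $\eps_n$ decreases to $0$, and $n\eps_n=(\Omega(\tau_n)/\tau_n)^2$ is nondecreasing and at least $1$. In particular, $\eps_n\asymp\eps_{n'}$ whenever $n\asymp n'$, and $n\eps_n\to\infty$ if $\omega$ is unbounded. The following are admissible examples, with $0<\kappa<1$:
\[
\begin{array}{c|c|c|c|c}
\omega(t)\text{ for small }t&\ 1\ &\log(\E/t)&t^{-\kappa}&t^{-1}\log^{-1-\kappa}(1/t)\\[2pt]\hline
\rule{0pt}{12pt}\text{order of }\eps_n&n^{-1}&n^{-1}\log^2n&n^{-(1-\kappa)/(1+\kappa)}&\log^{-\kappa}n
\end{array}
\]
The scale $\tau_n$ is an analogue of the Mhaskar--Rakhmanov--Saff number \cite{LL}. The required a priori estimate is the following. We prove it in Appendix A.

\begin{proposition}\label{approx}
Let $\omega$ be admissible and $d\mu=\rho_0\rho_1\,dx$. Suppose that $\rho_0\in C^2(-1,1)$ is positive and integrable, with
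\begin{equation}\label{second}
|(\log\rho_0)''(x)|\leq C\,\frac{\omega(\sqrt{1-x^2})}{(1-x^2)^2},
\end{equation}
and that $\rho_1$ has bounded variation and a positive infimum. Then $\mu$ satisfies the Szeg\H{o} condition and $\eta_n=O(\eps_n)$.
\end{proposition}

For these weights Theorem \ref{general} therefore holds with $\eps_n$ in place of $\eta_n$ and of $\eta_n+n^{-1}$. The case $\omega\equiv1$, with rate $n^{-1}$, includes all Jacobi weights, the weights of \cite{CD}, \cite{DP}, and their products with any such $\rho_1$.

By a \emph{lens} we mean a bounded open set $\cL\subset\C$ with $\cL\cap\R=(-1,1)$ which, for some $c>0$, contains the disc of radius $c(1-x^2)$ about every $x\in(-1,1)$. This covers every lens whose corners have positive angle, and also the unit disc. If $\rho$ is analytic in $\cL$, then $w$ continues analytically to the preimage of $\cL$ as
\[
w(z)=\pm\rho(x)\frac{z-z^{-1}}{2\I},\qquad \pm\im z>0 .
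\]

\begin{theorem}\label{main}
Let $\omega$ be admissible and let $d\mu=\rho\,dx$, where $\rho$ is positive and integrable on $(-1,1)$. Suppose that $\rho$ extends to an analytic function without zeros in a lens $\cL$, and that for some $\kappa_\pm\in\R$
\begin{equation}\label{lens}
\bigg|\log\frac{|\rho(x)|}{|1-x|^{\kappa_+}|1+x|^{\kappa_-}}\bigg|\leq C\omega\big(\sqrt{|1-x^2|}\big),\qquad x\in\cL .
\end{equation}
Let $U\subset(\C\cup\{\infty\})\setminus[-1,1]$ and $V\subset\cL$ be compact. Then, as $n\to\infty$,
\begin{align}
z^np_n(x)&=\frac{D(0)}{D(z)}+O(\eps_nz),&&x\in U,\label{asU}\\
z^np_n(x)&=\frac{D(0)}{D(z)}+z^{2n}\frac{D(0)D(z)}{w(z)}+O(\eps_n),&&x\in V.\label{asV}
\end{align}
In particular, one can take $\eps_n=n^{-1}\log^2n$ if \eqref{power} holds for any $A_\pm$, and $\eps_n=n^{-1}$ if the left-hand side of \eqref{lens} is bounded.
\end{theorem}
\begin{proof}
Let $x\in(-1,1)$. On a disc of radius $c(1-x^2)$ about $x$, with $c$ small, the harmonic function in \eqref{lens} is $O(\omega(\sqrt{1-x^2}))$. The interior estimates for derivatives of harmonic functions give \eqref{second} for $\rho_0=\rho$. Hence $\eta_n=O(\eps_n)$.

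By Theorem \ref{general}(a), $e_n=O(\eps_n)$ on each disc $|z|\leq r<1$. Since $e_n(0)=0$, the Schwarz lemma gives \eqref{asU}.

For $x\in V$, the point $z$ lies in a compact subset of $\overline\D\setminus\R$. The function $D$ continues analytically across $\T\setminus\{\pm1\}$ as $w(z)/D(1/z)$, and $D^2/w=s$ on the circle. Thus $D(z)^2/w(z)=s(z/|z|)+O(1-|z|)$. As $|z|^{2n}(1-|z|)\leq1/n$, formula \eqref{asV} follows from Theorem \ref{general}(b).

Finally, \eqref{power} implies \eqref{lens} with $\omega(t)=\log(\E/t)$.
\end{proof}

\begin{remark}\label{matrix}
The formulas in \cite{MP} use $\varphi(x)=1/z$ and the Szeg\H{o} function $D_\rho$ of $\rho$, for which $D(z)=D_\rho(x)\sqrt{(1-z^2)/2}$. Hence
\[
z^{-n}\frac{D(0)}{D(z)}=\frac{D_\rho(\infty)\,\varphi(x)^{n+1/2}}{\sqrt2\,D_\rho(x)(x^2-1)^{1/4}},
\]
and \eqref{asU}, \eqref{asV} are the two formulas of \cite[Thm.~4.4]{MP} with $\eps_n$ in place of $n^{-\lambda}$. The matrix statement improves in the same way. Outside the lens the exact R-H solution is
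\[
\mathbf S=\begin{pmatrix}1&0\\0&-\pi\I\Vert p_{n-1}\Vert_{L^2(\mu)}^{-2}\end{pmatrix}
\begin{pmatrix}z^np_n&-z^{-n}q_n/(2\pi\I)\\ z^np_{n-1}&-z^{-n}q_{n-1}/(2\pi\I)\end{pmatrix}.
\]
The leading terms in Theorem \ref{general}(a) are the entries of the model solution $\mathbf N$. So $\mathbf S\mathbf N^{-1}=\mathbb I+O(\eps_n/x)$ on $U$.
\end{remark}

\subsection{Optimality of the rates}
For bounded $\omega$ the rate $n^{-1}$ is attained by the Legendre weight. There $z^np_n(x)=1+\frac{n}{2n-1}z^2+O(z^4)$ and $D(z)/D(0)=\sqrt{1-z^2}$, so $e_n(z)=z^2/(4n-2)+O(z^4)$. We turn to all other cases.

\begin{theorem}\label{sharp}
Let $\omega$ be admissible and unbounded, and let $\delta>0$. There is a weight $\rho$ with $0<\rho\leq1$ on $(-1,1)$, analytic and without zeros in $|x|<1$, such that
\begin{equation}\label{size}
\big|\log|\rho(x)|\big|\leq6\delta\,\omega\big(\sqrt{|1-x^2|}\big),\qquad |x|<1,
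\end{equation}
and such that the following holds along a sequence of degrees $n\to\infty$. We have $E_{2n}\asymp\eps_n$ and
\begin{equation}\label{limit}
e_n(z)=-E_{2n}\,\frac{z^2}{1-z^2}+o(\eps_n)
\end{equation}
locally uniformly in $\D$. Moreover, on every compact subinterval of $(-1,1)$ of positive length, the maximum of the error in \eqref{cosine} is of exact order $\eps_n$.

For $\omega(t)=\log(\E/t)$ one can take
\begin{equation}\label{example}
\rho(x)=\exp\bigg(-\delta\sum_{k\geq1}\frac{2^{k-1}x^2}{x^2+\exp(2^{k+1})(1-x^2)}\bigg).
\end{equation}
This weight satisfies \eqref{power} with $A_\pm=3\delta$.
\end{theorem}
\begin{proof}
\emph{Step 1: The weight.} We need a positive measure $\nu$ on $(0,1/2]$ and a sequence $t_k\downarrow0$ with
\begin{equation}\label{nu}
\Lambda(t):=\nu((t,\infty))\leq\omega(t),\qquad \int_{(0,t_k]}t\,d\nu(t)\geq\frac14\Omega(t_k).
\end{equation}
Choose $1/2=t_0>t_0'>t_1>t_1'>\dots$ tending to $0$, with $\Omega(t_k')\leq\Omega(t_k)/2$ and $\omega(t_{k+1})\geq4\omega(t_k')$. Define $\nu$ by letting $\Lambda$ be equal to $0$ on $[t_0,\infty)$, to $\omega$ on $[t_k',t_k)$, and to $\omega(t_k')$ on $[t_{k+1},t_k')$. For $k\geq1$ the integral in \eqref{nu} is
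\[
\int_0^{t_k}\Lambda(t)\,dt-t_k\Lambda(t_k)\geq\frac12\Omega(t_k)-\frac14t_k\omega(t_k)\geq\frac14\Omega(t_k).
\]
For $\omega(t)=\log(\E/t)$ one may instead take masses $2^{k-1}$ at the points $t_k=\exp(-2^k)$, $k\geq1$. This choice also satisfies \eqref{nu} and leads to \eqref{example}. Put
\[
\log\rho(x):=-\delta\int\frac{t^2x^2}{t^2+(1-t^2)(1-x^2)}\,d\nu(t).
\]
Let $|x|<1$ and $y:=\sqrt{|1-x^2|}$. As $\re(1-x^2)>0$, the denominator has modulus at least $\max\{t^2,\frac34y^2\}$. By \eqref{nu} and property (i),
\[
\int\min\{1,t^2/y^2\}\,d\nu(t)=\frac2{y^2}\int_0^yt\Lambda(t)\,dt\leq4\omega(y).
\]
Thus $\rho$ is analytic and satisfies \eqref{size}, and $\eta_n=O(\eps_n)$ by the proof of Theorem \ref{main}.

The function $v(z):=(1-z^2)/(1+z^2)$ has positive real part in $\D$ and equals $-\I\tan\theta$ on $\T$. So $t/(t+v)$ is bounded and analytic, and its real part on $\T$ is the integrand defining $\log\rho$. By Fubini's theorem,
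\begin{equation}\label{Dexample}
D(z)=\sqrt{\frac{1-z^2}2}\,\exp\bigg(-\frac\delta2\int\frac{t\,d\nu(t)}{t+v(z)}\bigg).
\end{equation}

\emph{Step 2: A lower bound for $E_N$.} Let $k$ be large, and define $0<r_1<r_2<1$ by $v(r_1)=2t_k$ and $v(r_2)=t_k$. Then $r_2-r_1\leq2t_k$ and $1-r_2\geq t_k/2$. By \eqref{Dexample} and \eqref{nu},
\[
\log\frac{D(r_1)}{D(r_2)}\geq\frac\delta2\int\frac{t\,t_k\,d\nu(t)}{(t+t_k)(t+2t_k)}\geq\frac{\delta\,\Omega(t_k)}{48t_k}.
\]
Each zero $z_j$ of $\phi_N^*$ satisfies $|z_j|>1$, and hence $\re(r-z_j)^{-1}\leq1$ for $0\leq r<1$. This gives $\log|\phi_N^*(r_2)/\phi_N^*(r_1)|\leq2Nt_k$. On the other hand, \eqref{factor} and \eqref{crude} imply
\[
\big|\log|X(z)|\big|\leq\log2+\frac{E_N}{1-|z|}.
\]
Applying these three estimates to $\log|X(r_1)/X(r_2)|$, we find
\[
4E_N\geq\frac{\delta}{48}\Omega(t_k)-2Nt_k^2-t_k\log4 .
\]
Put $M=M_k:=\lfloor\delta\,\Omega(t_k)/(800t_k^2)\rfloor$. By \eqref{rate}, $\eps_M\asymp\Omega(t_k)$. Since $\Omega(t_k)/t_k\to\infty$, the last inequality and Lemma \ref{entropy} show that
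\begin{equation}\label{Elower}
E_N\asymp\eps_M,\qquad M\leq N\leq4M .
\end{equation}

\emph{Step 3: Choice of the degrees.} Let $\lambda_N:=\max_{|z|\leq1/2}|\beta_N(z)|$. By \eqref{rec} and the triangle inequality for the pseudohyperbolic distance, $\lambda_{N+1}\leq\frac12\lambda_N+|\alpha_N|$. Hence $\lambda_{N+1}^2\leq\frac12\lambda_N^2+2|\alpha_N|^2$. Summing and using \eqref{rec} and \eqref{fbeta},
\[
\sum_{N=2M}^{4M}\lambda_N^2\leq2\lambda_{2M}^2+4E_{2M}\leq C\eps_M .
\]
So there is $n=n_k\in[M,2M]$ with $\lambda_{2n}^2\leq C\eps_M/M$. As $M\eps_M\to\infty$, this means that $\lambda_{2n}=o(\eps_n)$. From now on $N=2n$. By \eqref{fbeta}, the functions $\beta/\eps_n$ are locally bounded in $\D$. Vitali's theorem gives $\beta=o(\eps_n)$ locally uniformly in $\D$.

\emph{Step 4: The limit off the interval.} By Theorem \ref{boundary}, $h=\frac12\log(1+|b|^2)=O(\eps_n^2)$ on compact subsets of $\T\setminus\{\pm1\}$. The weight is even and so is $N$, whence $h(-\zeta)=h(\zeta)$. In view of \eqref{Elower}, the probability measures $2h\,dm/E$ therefore converge weakly to the measure with masses $1/2$ at $\pm1$. It follows that
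\[
H(z)-H(0)=E\,\frac{z^2}{1-z^2}+o(\eps_n).
\]
By \eqref{exact} and \eqref{factor},
\[
1+e_n=\E^{-(H-H(0))}\frac{1+\beta}{(1+\beta(0))(1-z\beta f)},
\]
and \eqref{limit} follows from Step 3.

\emph{Step 5: The limit on the interval.} Fix a compact arc of $\T\setminus\{\pm1\}$ and a small connected neighbourhood of it. There $u=z^{2n}D^2/w$ is analytic. Define
\[
G_n(z):=\frac1\Delta\begin{cases}X+Y-u(a+zb),&|z|\leq1,\\ a(1/z)+z^{-1}b(1/z),&|z|\geq1.\end{cases}
\]
By \eqref{jump} the two expressions agree on $\T$, so $G_n$ is analytic. Theorem \ref{boundary} gives $G_n=1+O(\eps_n)$ in the neighbourhood. At points with $|z|<1$, the difference $G_n-1-e_n$ is exponentially small. By \eqref{limit} and Vitali's theorem, $(G_n-1)/E\to-z^2/(1-z^2)$ uniformly on the arc. On $\T$ we have $X+Y=\Delta(G_n+u\overline{G_n})$, that is,
\[
p_n(\cos\theta)=2D(0)\re\frac{\zeta^{-n}G_n(\zeta)}{D(\zeta)},\qquad\zeta=\E^{\I\theta}.
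\]
The error in \eqref{cosine} thus equals
\[
-2D(0)E_{2n}\re\frac{\zeta^{2-n}}{(1-\zeta^2)D(\zeta)}+o(\eps_n).
\]
The factor $\zeta^{-n}$ makes a full turn on every arc of length $2\pi/n$, so the maximum of this expression has exact order $\eps_n$.
\end{proof}

\section{Discussion}
Theorems \ref{main} and \ref{sharp} identify $\eps_n$ as the optimal error for each admissible majorant. For the class \eqref{power} the answer is \eqref{mainrate}, whatever the positive exponents are. The example \eqref{example} also rules out an expansion of $\mathbf S\mathbf N^{-1}$ in powers of $1/n$, since for this weight $\mathbf S\mathbf N^{-1}-\mathbb I$ is not even $O(n^{-1})$. Logarithmic corrections of higher order, in the recurrence coefficients, were already known from \cite{CD}.

The optimality concerns classes of weights. The lower bounds are proved along a sequence of degrees, and an individual weight may have a much smaller error. The method also relies on the positivity of the measure, through $h\geq0$ and $|f|\leq1$. It sharpens the abstract result \cite[Thm.~3.1]{MP} for the R-H problem of orthogonal polynomials, as explained in Remark \ref{matrix}, but we make no claim about arbitrary jump matrices.

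Finally, we obtain no scaling limit at the endpoints. The question of edge universality raised in \cite{MP} has since been addressed by other means. Eichinger, Luki\'c and Woracek \cite{ELW} gave necessary and sufficient conditions in terms of regular variation, and limit cycles of kernels are studied in \cite{EKLY}.

\appendix
\section{Construction of the approximating polynomials}
We prove Proposition \ref{approx}. The plan is to regularize the weight at distance $\tau$ from the endpoints, to approximate a high root of its reciprocal from below, and to raise the result to the corresponding power. The use of Jackson kernels to replace a slowly changing function by a comparable polynomial is taken from the theory of doubling weights \cite{MT}.

Let $L(\theta):=\log(\rho_0(\cos\theta)|\sin\theta|)$ and $d(\theta):=\dist(\theta,\pi\Z)$. Integrating \eqref{second} once gives $|(\log\rho_0)'(x)|\leq C\omega(\sqrt{1-x^2})/(1-x^2)$. By the chain rule and property (i),
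\begin{equation}\label{Lder}
d\,|L'|+d^2|L''|\leq C\omega(d).
\end{equation}
We write the estimates near $\theta=0$; those near $\theta=\pi$ are the same. For $0<\theta\leq\tau\leq1$,
\begin{equation}\label{LW}
|L(\theta)-L(\tau)|\leq C_0\big(W(\theta)-W(\tau)\big),\qquad |L(\tau)|\leq C_0W(\tau).
\end{equation}
Integrating the first inequality gives
\begin{equation}\label{Lint}
\int_0^\tau|L(\theta)-L(\tau)|\,d\theta\leq C_0\Omega(\tau),
\end{equation}
which proves the Szeg\H{o} condition. Now fix an integer $k\geq2$ and put
\[
\tau:=1/k,\qquad \ell:=\lceil\Omega(\tau)/\tau\rceil,\qquad\text{so that}\quad \omega(\tau)\leq\ell\leq2\Omega(\tau)/\tau .
\]
No constant below depends on $k$.

\emph{Step 1: The mass near the endpoint.} We claim that for every sufficiently large constant $K$,
\begin{equation}\label{mass}
\int_0^\tau(\theta/\tau)^{K\ell}\,\E^{L(\theta)-L(\tau)}\,d\theta\leq C\tau .
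\end{equation}
Define $\theta_*<\tau$ by $W(\theta_*)=2W(\tau)$. By (ii), $\omega\leq C_1\ell$ on $[\theta_*,\tau]$, so
\[
W(\theta)-W(\tau)\leq C_1\ell\log(\tau/\theta),\qquad \theta_*\leq\theta\leq\tau .
\]
Let $K\geq C_1(C_0+1)$. By \eqref{LW}, the integrand in \eqref{mass} is at most $1$ on $[\theta_*,\tau]$. For $\theta<\theta_*$ we have
\[
(\theta/\tau)^{K\ell}\E^{-L(\tau)}\leq\E^{(C_0-K/C_1)W(\tau)}\leq\E^{-W(\tau)}\leq\tau .
\]
As $\E^L$ is integrable, \eqref{mass} follows.

\emph{Step 2: Approximation of a root.} Let $\chi$ be smooth and even, with $0\leq\chi\leq1$, $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[3/4,\infty)$. Put $L_\tau:=L$ where $d\geq\tau$, and
\[
L_\tau(\theta):=L(\tau)+\chi(\theta/\tau)\big(L(\theta)-L(\tau)\big),\qquad|\theta|<\tau,
\]
and likewise near $\pi$. Let $g:=(1+kd)^{-2}$. By \eqref{Lder} and (i),
\[
|L_\tau'|\leq C\ell kg^{1/2},\qquad |L_\tau''|\leq C\ell k^2g,\qquad |L_\tau(\theta)-L(\tau)|\leq C\ell\quad\text{for }|\theta|<\tau .
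\]
So $F:=\exp(-L_\tau/\ell)$ satisfies $|F''|\leq Ck^2gF$, and the logarithmic derivatives of $F$ and $g$ are $O(k/(1+kd))$. The integral of $k/(1+kd)$ over an interval of length $|t|\leq\pi$ is at most $2\log(1+k|t|)$. Hence, for some $C_2$,
\[
(1+k|t|)^{-C_2}\leq\frac{F(\theta+t)}{F(\theta)},\ \frac{g(\theta+t)}{g(\theta)}\leq(1+k|t|)^{C_2},\qquad|t|\leq\pi .
\]
Fix an integer $j$ with $2j>2C_2+3$. Let $J(t)$ be the multiple of $(\sin(kt/2)/\sin(t/2))^{2j}$ with $\int_{-\pi}^\pi J\,dt=1$. This is an even trigonometric polynomial of degree at most $jk$. It satisfies $0\leq J(t)\leq Ck(1+k|t|)^{-2j}$ for $|t|\leq\pi$ and $J(t)\geq ck$ for $|t|\leq1/k$. It follows that $F*J\asymp F$ and $g*J\asymp g$. By Taylor's formula,
\[
|F(\theta+t)+F(\theta-t)-2F(\theta)|\leq C(kt)^2(1+k|t|)^{2C_2}g(\theta)F(\theta).
\]
Integrating against $J$ gives $|F*J-F|\leq CgF$, and therefore
\begin{equation}\label{rootapprox}
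\Big|\log\frac{F*J}{F}\Big|\leq Cg .
\end{equation}

\emph{Step 3: Two correcting factors.} Put
\[
T_1:=1-\tfrac12\,g*J,\qquad T_2:=1-\Big(\frac{\sin k\theta}{k\sin\theta}\Big)^2 .
\]
Then $1/2\leq T_1\leq1$ and $-\log T_1\asymp g$. Next,
\[
1-\frac{\sin k\theta}{k\sin\theta}=\frac1k\sum_{i=0}^{k-1}\big(1-\cos((k-1-2i)\theta)\big).
\]
This shows that $c(kd)^2\leq T_2\leq(kd)^2$ for $kd\leq2$. For $kd\geq2$ we have $1-T_2\leq(\pi/(2kd))^2\leq\pi^2/16$. Consequently
\[
0\leq T_2\leq\min\{1,(kd)^2\},\qquad \int|\log T_2|\,dm\leq C\tau .
\]

\emph{Step 4: The polynomial for $\rho_0$.} With a large integer constant $K$, define
\[
Q_0:=\big((F*J)\,(T_1T_2)^K\big)^\ell .
\]
Its degree is at most $C_3\ell k\leq2C_3\Omega(\tau)/\tau^2$, and
\begin{equation}\label{logQ}
\log(Q_0\E^L)=(L-L_\tau)+\ell\Big(\log\frac{F*J}F+K\log T_1\Big)+K\ell\log T_2 .
\end{equation}
By \eqref{rootapprox}, the middle term is at most $-cK\ell g$ when $K$ is large. Thus $Q_0\E^L\leq1$ where $d\geq\tau$. For $|\theta|<\tau$ we have $g\geq1/4$, so for large $K$ the middle term absorbs $|L_\tau-L(\tau)|\leq C\ell$, and
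\[
Q_0\E^L\leq(|\theta|/\tau)^{2K\ell}\,\E^{L(\theta)-L(\tau)} .
\]
Now \eqref{mass} gives $\int_{d<\tau}Q_0\E^L\,dm\leq C\tau$. By \eqref{Lint}, \eqref{logQ} and $\int g\,dm\leq C\tau$, we also have $\Vert\log(Q_0\E^L)\Vert_1\leq C\ell\tau$. Together,
\[
\int\Psi(Q_0\E^L)\,dm\leq C\ell\tau\leq C\Omega(\tau).
\]
For large $n$ put $n':=n/(4C_3)$ and $k:=\lfloor1/\tau_{n'}\rfloor$. Then $\tau_{n'}\leq\tau\leq2\tau_{n'}$. Hence $\deg Q_0\leq2C_3n'=n/2$ and $\Omega(\tau)\leq2\eps_{n'}\leq C\eps_n$.

\emph{Step 5: The factor $\rho_1$.} Let $w_1(\theta):=\rho_1(\cos\theta)$. Let $Q_1$ be the convolution of $1/w_1$ with a kernel as in Step 2, with $j=2$ and $k=\lfloor n/4\rfloor$. Then $Q_1w_1\asymp1$. Since $1/w_1$ has bounded variation, translation by $t$ changes it by $O(|t|)$ in $L^1$, and so $\Vert Q_1w_1-1\Vert_1\leq C/n$. For $t_1\asymp1$ we have $\Psi(t_0t_1)\leq C(\Psi(t_0)+|t_1-1|)$. As $\deg(Q_0Q_1)\leq n$, we conclude that
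\[
\eta_n\leq\eta(Q_0Q_1)\leq C(\eps_n+n^{-1})\leq C\eps_n .
\]
This proves Proposition \ref{approx}.\qed

\end{document}
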